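\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hm}{H^{-3/2}}
\newcommand{\wt}{W^{3,\infty}}
\newcommand{\ub}{\overline{u}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title[Equations with Degenerate Dispersion]{Uniqueness and Non-uniqueness for Third-Order Equations with Degenerate Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniqueness, Degenerate dispersion, Rosenau--Hyman equation, Commutator inequalities, Convex integration.}
\subjclass{35Q53, 35A02, 35D30}
\begin{abstract}
We prove that classical solutions of $\partial_tu+g(u)_x+f(u)_{xxx}=0$ are unique, forward and backward in time, however $f'(u)$ vanishes or changes sign. This covers the Rosenau--Hyman $K(m,n)$ equations with integer exponents, a family known to be ill-posed in Sobolev spaces of high order. The proof rests on the inequality
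$$
\left|\int V\psi\,\partial_x^3(1-\partial_x^2)^{-3/2}\psi\,dx\right|\leq C\|V\|_{W^{3,\infty}}\|\psi\|_{H^{-3/2}}^2,
$$
in which $V$ need not have a sign. In the opposite direction, we show that uniqueness fails for the periodic $K(n,n)$ equations among strictly positive, H\"older continuous weak solutions, even for constant initial data.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $\Omega$ be the real line or a circle $\R/L\mathbb{Z}$, and put $\Omega_T=\Omega\times(0,T)$ for a given $T>0$. This paper is about uniqueness for the problem
\begin{eqnarray}
\partial_tu+g(u)_x+f(u)_{xxx}&=&0\ \ \ \mbox{in $\Omega_T$},\label{eq}\\
u(x,0)&=&u_0(x)\ \ \ \mbox{on $\Omega$}.\label{ic}
\end{eqnarray}
All functions are real-valued. A weak solution is a function $u\in L^\infty(\Omega_T)$ satisfying \eqref{eq} in the sense of distributions. It has a representative that is weak-$*$ continuous from $[0,T]$ into $L^\infty(\Omega)$, and we always work with this representative.

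The choice $g(u)=u^m$, $f(u)=u^n$ gives the $K(m,n)$ equations. Rosenau and Hyman \cite{RH} introduced them to study nonlinear dispersion and found their compactly supported solitary waves, the compactons. See \cite{RZ} for a survey. For $g=0$ and $f(u)=u^2$, equation \eqref{eq} governs the slope in the inviscid surface growth model. In these examples the leading coefficient $f'(u)$ vanishes with $u$, and for even $n$ it also changes sign.

When the leading coefficient stays away from zero, there is a well-developed local theory \cite{CKS,AAW}. The degenerate case is very different. Craig and Goodman \cite{CG} showed that a zero of the leading coefficient can destroy the regularity of solutions even to a linear equation of Airy type. Ambrose, Simpson, Wright and Yang \cite{ASWY} proved ill-posedness for a nonlinear model equation and gave numerical evidence for it in $K(2,2)$. Jeong and Oh \cite{JO} then established norm inflation and non-existence in Sobolev spaces of high order for a class of equations that includes the Rosenau--Hyman models. On the positive side, Germain, Harrop-Griffiths and Marzuola \cite{GHM} obtained existence and uniqueness for a related Hamiltonian equation, for data that are positive on an interval and vanish in a prescribed way at its endpoints.

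These works leave a basic question: if \eqref{eq}--\eqref{ic} has a classical solution, is it the only one? We are not aware of an earlier answer that allows a general zero set, even for $C^\infty$ solutions of $K(2,2)$. We show that the answer is yes. Our main tool is the inequality
\begin{equation}\label{main}
\left|\io V\psi\,\partial_x^3(1-\partial_x^2)^{-3/2}\psi\,dx\right|\leq C\|V\|_{\wt}\|\psi\|_{\hm}^2\ \ \ \mbox{for all $\psi\in L^2(\Omega)$}.
\end{equation}

A formal calculation explains the exponent $-\frac32$. Let $u$ and $\ut$ be two solutions, and set $\psi=u-\ut$ and $u_\tau=\ut+\tau\psi$. Then
\begin{equation}\label{diff}
\partial_t\psi+(W\psi)_x+(V\psi)_{xxx}=0,\qquad V=\int_0^1f'(u_\tau)d\tau,\quad W=\int_0^1g'(u_\tau)d\tau .
\end{equation}
Integration by parts gives, for $k=0,1,2,\dots$,
\begin{equation}\label{formal}
\frac12\frac{d}{dt}\io(\partial_x^k\psi)^2dx=\Big(k+\frac32\Big)\io V_x(\partial_x^{k+1}\psi)^2dx+\mbox{terms controlled by $\|\psi\|_{H^k}^2$}.
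\end{equation}
The first term on the right loses a derivative and has no sign. The usual remedy is to weight the integral by a power of $V$, which is of no help when the zeros of $V$ are unknown and may move. However, the coefficient of this term vanishes at $k=-\frac32$, whatever $V$ is. Inequality \eqref{main} makes this cancellation rigorous.

\begin{thm}\label{thm1} Assume:
\begin{enumerate}
\item[(H1)] $f,g\in C^4(\R)$;
\item[(H2)] $u$ and $\ut$ are weak solutions of \eqref{eq} with $u_{xxx},\ut_{xxx}\in L^1(0,T;L^\infty(\Omega))$ and $u-\ut\in L^\infty(0,T;L^2(\Omega))$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(C1)] there is a number $C$, depending only on $f$, $g$ and the $L^\infty$ norms of $u$ and $\ut$, such that for all $t,t_0\in[0,T]$
$$
\|(u-\ut)(t)\|_{\hm}\leq\|(u-\ut)(t_0)\|_{\hm}\exp\left(C\left|\int_{t_0}^t\big(1+\|u_{xxx}\|_\infty+\|\ut_{xxx}\|_\infty\big)dt'\right|\right);
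$$
\item[(C2)] if $u$ and $\ut$ agree at one time in $[0,T]$, then they agree on $\Omega_T$.
\end{enumerate}
\end{thm}

The last condition in (H2) is automatic on the circle. Only three derivatives are required, as many as appear in the equation. Moreover, the norm of $u_{xxx}$ in $L^1(0,T;L^\infty)$ is invariant under both scalings of $\partial_tu+(u^2)_{xxx}=0$. As an example, on the circle of length $4\pi$ the functions
$$
u=A+B\cos\Big(\frac x2-\frac{3At}{4}\Big),\qquad A,B\in\R,
$$
solve $K(2,2)$. They change sign if $|B|>|A|$, and $B=A$ gives the periodic train of compactons. Each is the only solution with its initial value in the class of Theorem \ref{thm1}.

The same cancellation occurs, at another exponent, for equations of the form
\begin{equation}\label{gen}
\partial_tu+a(u)u_{xxx}+\sigma a'(u)u_xu_{xx}+h(u,u_x)=0\ \ \ \mbox{in $\Omega_T$}.
\end{equation}

\begin{thm}\label{thm2} Assume:
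\begin{enumerate}
\item[(H3)] $a\in C^\infty(\R)$, $h\in C^\infty(\R^2)$, $\sigma\in\R$, and $s=\frac32-\sigma$;
\item[(H4)] $u,\ut\in L^\infty(0,T;H^k(\Omega))$ solve \eqref{gen}, where $k\geq|s|+4$ is an integer.
\end{enumerate}
Then
$$\|(u-\ut)(t)\|_{H^s}\leq e^{C|t-t_0|}\|(u-\ut)(t_0)\|_{H^s}\ \ \ \mbox{for all $t,t_0\in[0,T]$},$$
where $C$ depends only on $\Omega,a,h,\sigma,k$ and the norms in \textup{(H4)}. In particular, \textup{(C2)} holds.
\end{thm}

This applies to the equation $\partial_tu+(u(uu_x)_x+u^3)_x=0$ of \cite{GHM}, with $s=-\frac12$, and to the Harry Dym equation $\partial_tu=u^3u_{xxx}$, with $s=\frac32$. It also applies to the family
$$\partial_tu+(u^m)_x+\big(u^i(u^j)_{xx}\big)_x=0$$
discussed in \cite{RZ}, for integers $m,j\geq1$ and $i\geq0$ with $i+j\geq2$. Here $\sigma=\frac{i+3j-3}{i+j-1}$.

Some regularity is needed for uniqueness, even where the dispersion does not degenerate.

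\begin{thm}\label{thm3} There is an absolute constant $\alpha>0$ with the following property. Assume:
\begin{enumerate}
\item[(H5)] $\Omega$ is a circle, and $f(u)=g(u)=u^n$ for $u>0$, where $n>1$ is a real number;
\item[(H6)] $\ub\in C^\infty(\overline{\Omega_T})$ is a strictly positive solution of \eqref{eq}.
\end{enumerate}
Then for every $\eta>0$ and every nonempty open interval $I\subset(0,T)$ there is a weak solution $u$ of \eqref{eq} such that:
\begin{enumerate}
\item[(C3)] $u\in C^\alpha(\overline{\Omega_T})$, $u>0$, and $0<\|u-\ub\|_{C^\alpha(\overline{\Omega_T})}<\eta$;
\item[(C4)] $u(\cdot,t)=\ub(\cdot,t)$ for all $t\notin I$.
\end{enumerate}
\end{thm}

In particular, $K(2,2)$ has infinitely many positive H\"older continuous solutions with $u_0\equiv1$.

We should say what is not proved here. Theorems \ref{thm1} and \ref{thm2} do not assert existence, which fails in general \cite{JO}. A single $K(2,2)$ compacton on the line is only of class $C^{1,1}$ and so lies outside (H2). The exponent $\alpha$ is small, and we do not locate the threshold for uniqueness between $C^\alpha$ and $\wt$.

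Several ingredients come from earlier work. The competition between frequency growth and the subprincipal term, visible in \eqref{formal}, is the mechanism of ill-posedness analyzed in \cite{JO}. We work in the one Sobolev norm in which the two effects balance. Inequality \eqref{main} is a variant of the classical smoothing property of commutators with the Hilbert transform \cite{C,DMP}, and we give a direct proof. Theorem \ref{thm3} is proved by an iteration of Nash--Kuiper type \cite{N,K}, with a mollification at each step as in \cite{CDS}. Exact periodic travelling waves take the place of Kuiper's corrugations.

Section \ref{sec2} contains the functional inequalities. In Section \ref{sec3} we set up an approximate problem and show how to reduce its error. The three theorems are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. Section \ref{sec4} also shows that, in spite of ill-posedness, the Fourier--Galerkin method converges to every sufficiently smooth solution of \eqref{eq}.

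\section{Functional Inequalities}\label{sec2}

We write $\jb{\xi}=(1+\xi^2)^{1/2}$ and $D=-i\partial_x$, and we use the inner product $(\phi,\psi)_{H^s}=\io\jb{D}^s\phi\,\jb{D}^s\psi\,dx$. On the circle, integrals over frequencies stand for sums over $\frac{2\pi}{L}\mathbb{Z}$, and convolutions are taken over $\R$ after periodic extension. The letter $C$ denotes a constant that may change from line to line.

\begin{lem}\label{l21}
Let $\mu\in C^\infty(\R)$ be real and odd, and suppose that
\begin{equation}\label{sym}
|\mu^{(k)}(\xi)|\leq C_k\jb{\xi}^{-2-k}\ \ \ \mbox{for all $k\geq1$}.
\end{equation}
Put $\mathcal{T}=i\mu(D)$. Then
\begin{equation}\label{tri}
\left|\io V\psi\,\mathcal{T}\psi\,dx\right|\leq C\|V\|_{\wt}\|\psi\|^2_{\hm}
\end{equation}
for all $V\in\wt(\Omega)$ and $\psi\in L^2(\Omega)$, with $C$ depending only on $\mu$.
\end{lem}

\begin{proof}
By \eqref{sym}, the limit $\mu_\infty=\lim_{\xi\to+\infty}\mu(\xi)$ exists, and
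\begin{equation}\label{tail}
|\mu(\xi)-\mu_\infty\sgn\xi|\leq C\jb{\xi}^{-2}.
\end{equation}
Thus $\mathcal{T}$ is bounded on $L^2$. It is skew-adjoint and maps real functions to real functions. Consider the symmetric bilinear form
$$
\mathcal{B}(\psi,\phi)=\io V(\phi\,\mathcal{T}\psi+\psi\,\mathcal{T}\phi)dx=\io\phi\,[V,\mathcal{T}]\psi\,dx .
$$
The integral in \eqref{tri} equals $\frac12\mathcal{B}(\psi,\psi)$. Decompose $\psi=\sum_{j\geq0}\psi_j$ orthogonally, where $\psi_0$ carries the frequencies $|\xi|<2$ and, for $j\geq1$, $\psi_j$ carries the frequencies $2^j\leq|\xi|<2^{j+1}$. We claim that
\begin{equation}\label{block}
\|[V,\mathcal{T}]\psi_j\|_2\leq C2^{-3j}\|V\|_{\wt}\|\psi_j\|_2 .
\end{equation}

For $j=0$ this follows from the boundedness of $\mathcal{T}$, so let $j\geq1$. Fix an even function $\chi\in C_c^\infty(-\frac12,\frac12)$ that equals $1$ near $0$, and put $V_j=\chi(2^{-j}D)V$. The kernel of $\chi(D)$ is a Schwartz function with integral $1$ and vanishing first and second moments. Taylor's formula therefore gives
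\begin{equation}\label{lohi}
\|V-V_j\|_\infty\leq C2^{-3j}\|V_{xxx}\|_\infty,\qquad\|\partial_xV_j\|_\infty\leq C\|V_x\|_\infty .
\end{equation}
By the first of these bounds, it suffices to estimate $[V_j,\mathcal{T}]\psi_j$.

Multiplication by $V_j$ shifts frequencies by at most $2^{j-1}$. Hence the positive frequencies of $\psi_j$ stay positive and the negative ones stay negative, so that
$$[V_j,\sgn(D)]\psi_j=0.$$
Also, $\psi_j$ and $V_j\psi_j$ both have their spectrum in $\{2^{j-1}\leq|\xi|\leq2^{j+2}\}$. Choose $\varphi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $\{\frac12\leq|\xi|\leq4\}$, and set
$$\mu_j(\xi)=\big(\mu(\xi)-\mu_\infty\sgn\xi\big)\varphi(2^{-j}\xi).$$
Then $[V_j,\mathcal{T}]\psi_j=i[V_j,\mu_j(D)]\psi_j$. By \eqref{sym} and \eqref{tail}, the functions $2^{2j}\mu_j(2^j\cdot)$ have a common compact support and are bounded, with all their derivatives, uniformly in $j$. Consequently the kernel $K_j$ of $\mu_j(D)$ satisfies $|K_j(y)|\leq C2^{-j}(1+2^j|y|)^{-3}$, and
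$$\int_\R|y||K_j(y)|dy\leq C2^{-3j}.$$
Since
$$
\big([V_j,\mu_j(D)]\psi_j\big)(x)=\int_\R K_j(y)\big(V_j(x)-V_j(x-y)\big)\psi_j(x-y)dy,
$$
Minkowski's inequality and the second bound in \eqref{lohi} yield \eqref{block}.

Set $a_j=2^{-3j/2}\|\psi_j\|_2$. As $\mathcal{B}$ is symmetric, we may apply \eqref{block} with the larger of the two indices. This gives
$$
|\mathcal{B}(\psi_j,\psi_k)|\leq C\|V\|_{\wt}2^{-3\max\{j,k\}}\|\psi_j\|_2\|\psi_k\|_2=C\|V\|_{\wt}2^{-\frac32|j-k|}a_ja_k .
$$
Sum over $j$ and $k$, and use $\sum_ja_j^2\leq C\|\psi\|^2_{\hm}$, to obtain \eqref{tri}.
\end{proof}

\begin{cor}\label{c21}
For all $V,W\in\wt(\Omega)$ and $\psi\in L^2(\Omega)$ we have
$$
\left|\io V\psi\,\partial_x^3\jb{D}^{-3}\psi\,dx\right|+\left|\io W\psi\,\partial_x\jb{D}^{-3}\psi\,dx\right|\leq C\big(\|V\|_{\wt}+\|W\|_{\wt}\big)\|\psi\|^2_{\hm}.
$$
\end{cor}
\begin{proof}
Apply Lemma \ref{l21} with $\mu(\xi)=-\xi^3\jb{\xi}^{-3}$, whose derivative is $-3\xi^2\jb{\xi}^{-5}$, and with $\mu(\xi)=\xi\jb{\xi}^{-3}$.
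\end{proof}

For \eqref{gen} we use a cruder argument that works for every exponent. If the Fourier transform of $V$ is a finite measure and $r\geq0$, we write
$$|V|_r=\int\jb{\xi}^r\,d|\widehat V|(\xi).$$
This is finite for constants, and $|V|_r\leq C\|V\|_{H^{r+1}}$ by the Cauchy--Schwarz inequality.

\begin{lem}\label{l22}
Let $\sigma\in\R$, $s=\frac32-\sigma$, and
$$\mathcal{A}\psi=V\psi_{xxx}+\sigma V_x\psi_{xx}+W\psi_x+Q\psi.$$
Then for all $\psi\in H^{|s|+3}(\Omega)$ we have
$$
|(\mathcal{A}\psi,\psi)_{H^s}|\leq C\big(|V|_{|s|+3}+|W|_{|s|+1}+|Q|_{|s|}\big)\|\psi\|_{H^s}^2 .
$$
\end{lem}

\begin{proof}
Up to a normalizing constant, the terms containing $V$ contribute
$$
-i\iint\widehat V(\xi-\eta)\,p(\xi,\eta)\,\widehat\psi(\eta)\overline{\widehat\psi(\xi)}\,d\eta\,d\xi,\qquad p(\xi,\eta)=\jb{\xi}^{2s}\big(\eta^3+\sigma(\xi-\eta)\eta^2\big).
$$
This number is real. We average it with its complex conjugate, in which we interchange $\xi$ and $\eta$. The effect is to replace $p(\xi,\eta)$ by $\frac12\big(p(\xi,\eta)-p(\eta,\xi)\big)$. By Young's convolution inequality it is therefore enough to show that
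\begin{equation}\label{anti}
|p(\xi,\eta)-p(\eta,\xi)|\leq C\jb{\xi-\eta}^{|s|+3}\jb{\xi}^s\jb{\eta}^s .
\end{equation}
Put $z=\xi-\eta$ and $\gamma=\frac12(\xi+\eta)$. If $|z|\geq\jb{\gamma}$, then $|\xi|,|\eta|\leq2|z|$, and \eqref{anti} follows from Peetre's inequality $\jb{\xi}^s\leq C\jb{z}^{|s|}\jb{\eta}^s$ and its counterpart with $\xi,\eta$ interchanged.

Now let $|z|\leq\jb{\gamma}$, and set $d(y)=p(\gamma+\frac y2,\gamma-\frac y2)$. For $|y|\leq|z|$ the numbers $\jb{\gamma\pm\frac y2}$ lie between $\frac12\jb{\gamma}$ and $\frac32\jb{\gamma}$. Hence $|d'''(y)|\leq C\jb{\gamma}^{2s}$ for such $y$. Because $\sigma-\frac32=-s$, we also have
$$
d'(0)=\jb{\gamma}^{2s}\gamma^2\left(\frac{s\gamma^2}{\jb{\gamma}^2}-\frac32+\sigma\right)=-s\gamma^2\jb{\gamma}^{2s-2}.
$$
The even terms of the Taylor expansion cancel in $d(z)-d(-z)$, and so
$$|p(\xi,\eta)-p(\eta,\xi)|=|d(z)-d(-z)|\leq C(|z|+|z|^3)\jb{\gamma}^{2s}.$$
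This proves \eqref{anti}.

The term $W\psi_x$ is treated in the same way, with $p(\xi,\eta)=-\jb{\xi}^{2s}\eta$. Now $|d'(y)|\leq C\jb{\gamma}^{2s}$ for $|y|\leq\jb{\gamma}$, so \eqref{anti} holds with $|s|+1$ in place of $|s|+3$. The term $Q\psi$ is estimated directly by the inequalities of Peetre and Young.
\end{proof}

\section{The Approximate Problem}\label{sec3}

This section prepares the proof of Theorem \ref{thm3}, and we assume (H5) and (H6) throughout. We begin with the wave profiles that will be added at each step.

\begin{lem}\label{l31}
There are numbers $\ve_0,c_1>0$ and smooth functions $c(\ve)>0$, $U(\ve,\theta)>0$ and $Y(\ve,\theta)$, defined for $|\ve|\leq\ve_0$ and $2\pi$-periodic in $\theta$, such that
\begin{equation}\label{prof}
U=1-Y_{\theta\theta\theta},\qquad U^n=1+\ve^2+c(\ve)Y_\theta .
\end{equation}
Furthermore, $U(0,\cdot)=1$, $Y(0,\cdot)=0$, and $U(\ve,0)\geq1+c_1\ve$ for $0\leq\ve\leq\ve_0$.
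\end{lem}

\begin{proof}
For small $|r|$ consider the problem
$$P''+P^{1/n}-1=0,\qquad P(0)=1+r,\quad P'(0)=0.$$
With $P=1+rX$ it becomes
$$X''+r^{-1}\big((1+rX)^{1/n}-1\big)=0,\qquad X(0)=1,\quad X'(0)=0.$$
The latter depends smoothly on $r$, including at $r=0$, where $X(y)=\cos(y/\sqrt n)$. By the implicit function theorem, $X'$ has a zero $y(r)$ that is smooth in $r$, with $y(0)=\pi\sqrt n$. By uniqueness for the initial value problem, $X$ is even about both $0$ and $y(r)$. It therefore has period $2y(r)$.

In the variable $\theta=\pi y/y(r)$, the function $U=P^{1/n}$ is $2\pi$-periodic and satisfies
\begin{equation}\label{ode}
(U^n)_{\theta\theta}+c\,(U-1)=0,\qquad c=\big(y(r)/\pi\big)^2 .
\end{equation}
In particular, $U$ has mean value $1$. Since $U=1+\frac rn\cos\theta+O(r^2)$, we obtain
$$
\frac1{2\pi}\int_0^{2\pi}(U^n-1)d\theta=\frac1{2\pi}\int_0^{2\pi}\big(U^n-1-n(U-1)\big)d\theta=r^2\nu(r),
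$$
where $\nu$ is smooth and $\nu(0)=\frac{n-1}{4n}>0$. We may thus use $\ve=r\sqrt{\nu(r)}$ as the parameter in place of $r$. The function
$$Y=\frac1c\int_0^\theta(U^n-1-\ve^2)d\theta'$$
is then periodic, and \eqref{prof} follows from \eqref{ode}. The last assertion holds because $U(\ve,0)=(1+r)^{1/n}$.
\end{proof}

Write $\mathcal{D}=\partial_x+\partial_x^3$, so that \eqref{eq} reads $\partial_tu+\mathcal{D}(u^n)=0$. Let $J\subset(0,T)$ be a nonempty compact interval. An \emph{approximate solution supported in $J$} consists of smooth functions $Z(x,t)$, $e(t)$ and $R(x,t)$ that vanish for $t\notin J$ and satisfy
\begin{eqnarray}
u&:=&\ub-\mathcal{D}Z>0,\label{ap1}\\
\partial_tZ&=&u^n-\ub^n-e(t)+R.\label{ap2}
\end{eqnarray}
Apply $\mathcal{D}$ to \eqref{ap2} and use the equation for $\ub$. This gives
\begin{equation}\label{ap3}
\partial_tu+\mathcal{D}(u^n)=-\mathcal{D}R .
\end{equation}
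Hence $R$ measures the failure of $u$ to be a solution, while $e$ plays no role in \eqref{ap3}.

Put $c_0=\frac12\min\ub$. In the rest of this section and in Section \ref{sec6}, all norms are taken over $\overline{\Omega_T}$, and $C^k$ norms include time derivatives. Constants may depend on $n$, $L$, $T$ and $\ub$.

\begin{lem}\label{l32}
There are an absolute constant $b>1$ and constants $C_*,\delta_*>0$ with the following property. Let $0<\delta\leq\delta_*$, and suppose that the closed $2\delta$-neighborhood $J'$ of $J$ lies in $(0,T)$. Let $(Z,e,R)$ be an approximate solution supported in $J$ with
\begin{equation}\label{ind}
\|u-\ub\|_\infty\leq c_0,\qquad\|R\|_\infty\leq\delta,\qquad\|u\|_{C^1}\leq\delta^{-4}.
\end{equation}
Then there is an approximate solution $(Z',e',R')$ supported in $J'$ such that, with $u'=\ub-\mathcal{D}Z'$,
\begin{equation}\label{out}
C_*^{-1}\delta^{1/2}\leq\|u'-u\|_\infty\leq C_*\delta^{1/2},\qquad\|R'\|_\infty\leq\delta^b,\qquad\|u'\|_{C^1}\leq\delta^{-4b}.
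\end{equation}
\end{lem}

\begin{proof}
We shall decrease $\delta_*$ finitely many times without comment.

\emph{Mollification.} Put $\ell=\delta^5$. Let a subscript $\ell$ denote convolution in $(x,t)$ with a standard non-negative mollifier of radius $\ell$. It is applied only to functions supported in $\Omega\times J$, which we extend by zero to all $t$. Define
$$
v=\ub-\mathcal{D}Z_\ell=\ub+(u-\ub)_\ell,\qquad S=R_\ell+(u^n-\ub^n)_\ell-(v^n-\ub^n).
$$
Mollifying \eqref{ap2} yields
\begin{equation}\label{mol}
\partial_tZ_\ell=v^n-\ub^n-e_\ell+S .
\end{equation}
By \eqref{ind}, both $u$ and $v$ take values in $[c_0,\max\ub+c_0]$. The functions $u-\ub$ and $u^n-\ub^n$ have Lipschitz constants at most $C\delta^{-4}$. Hence there is a constant $C_1>0$ with
\begin{equation}\label{molest}
\|v-u\|_\infty+\|S\|_\infty\leq C_1\delta,\qquad\|v\|_{C^4}+\|S\|_{C^4}\leq C\ell^{-4}.
\end{equation}
Moreover, $S$ vanishes outside the $\delta$-neighborhood of $J$.

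\emph{Amplitude and phase.} Choose a smooth function $\chi(t)$ with values in $[0,1]$ and $\|\chi\|_{C^4}\leq C\delta^{-4}$, equal to $1$ on the $\delta$-neighborhood of $J$ and to $0$ outside $J'$. Define
$$\ve(x,t)=\chi\,v^{-n/2}\sqrt{2C_1\delta+S}.$$
The radicand is at least $C_1\delta$, so $\ve$ is smooth. Since $\chi^2S=S$, we have
\begin{equation}\label{amp}
v^n\ve^2=S+2C_1\delta\chi^2,\qquad0\leq\ve\leq C\delta^{1/2}\leq\ve_0 .
\end{equation}
Next let
$$\kappa(x,t)=\beta(t)\big(c(\ve)v^{n-1}\big)^{-1/3},\qquad\Theta(x,t)=\int_0^x\kappa(y,t)dy,$$
where $\beta(t)>0$ is determined by $\int_0^L\kappa\,dx=2\pi$. Both $\beta$ and $\kappa$ lie between positive constants, and $\Theta_t$ is $L$-periodic in $x$. For a positive integer $\lambda$, to be chosen below, set
$$\theta(x,t)=\lambda\Theta(x,t)+\lambda^3\int_0^t\beta^3dt'.$$
Then $\theta(x+L,t)=\theta(x,t)+2\pi\lambda$, and
\begin{equation}\label{phase}
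\theta_x=\lambda\kappa,\qquad\theta_t=\lambda^3c(\ve)v^{n-1}\kappa^3+\lambda\Theta_t .
\end{equation}

\emph{The new approximate solution.} Put
$$G(x,t,\vartheta)=v\kappa^{-3}Y(\ve,\vartheta),\qquad\zeta(x,t)=\lambda^{-3}G\big(x,t,\theta(x,t)\big).$$
The function $\zeta$ is well defined on $\Omega_T$. It vanishes for $t\notin J'$ because $Y(0,\cdot)=0$. We define
$$Z'=Z_\ell+\zeta,\qquad e'=e_\ell+2C_1\delta\chi^2 .$$
By the chain rule and \eqref{phase},
$$\mathcal{D}\zeta=vY_{\theta\theta\theta}(\ve,\theta)-\rho,\qquad\rho=\sum_{j=1}^3\lambda^{-j}G_j(x,t,\theta).$$
Here each $G_j(x,t,\vartheta)$ is a universal polynomial in the derivatives of $G$ of order at most three and those of $\kappa$ of order at most two. In particular, the $G_j$ do not depend on $\lambda$. From \eqref{prof} and \eqref{phase} we now get
\begin{eqnarray}
u'&=&v-\mathcal{D}\zeta=vU(\ve,\theta)+\rho,\label{newu}\\
\partial_t\zeta&=&c(\ve)v^nY_\theta(\ve,\theta)+\rho_0=v^n\big(U^n-1-\ve^2\big)+\rho_0,\label{newz}
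\end{eqnarray}
where $\rho_0=\lambda^{-2}\Theta_tG_\vartheta+\lambda^{-3}G_t$. We check below that $u'>0$. Granting this, we define $R'$ by \eqref{ap2}. Then $R'$ is supported in $J'$, and \eqref{mol}, \eqref{newz}, \eqref{amp} and \eqref{newu} give
\begin{eqnarray}
R'&=&\partial_tZ_\ell+\partial_t\zeta-(u')^n+\ub^n+e_\ell+2C_1\delta\chi^2\nonumber\\
&=&\big(S+2C_1\delta\chi^2-v^n\ve^2\big)+(vU)^n-(u')^n+\rho_0\nonumber\\
&=&(vU)^n-(vU+\rho)^n+\rho_0.\label{newR}
\end{eqnarray}

\emph{Estimates.} We use \eqref{molest}, the bound on $\chi$, and the lower bounds for $v$, $\kappa$ and $2C_1\delta+S$. By the chain rule, the $C^4$ norms of $\ve$, $\kappa$ and $G$ are at most $C$ times a fixed power of $\delta^{-1}$. Hence there is an absolute constant $K$ such that $|\Theta_t|\leq\delta^{-K}$, and such that $vU(\ve,\vartheta)$, $G$, $G_1$, $G_2$ and $G_3$ have $C^1$ norms at most $\delta^{-K}$ as functions of $(x,t,\vartheta)$. Take
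$$b=8K+4,\qquad\lambda=\lceil\delta^{-b-2K-1}\rceil .$$
Then
$$|\rho|+|\rho_0|\leq C\lambda^{-1}\delta^{-2K}\leq C\delta^{b+1}.$$
Since $vU$ lies between positive constants, \eqref{newu} shows that $u'>0$. By \eqref{newR}, $|R'|\leq C\delta^{b+1}\leq\delta^b$.

By \eqref{phase}, $|\theta_x|+|\theta_t|\leq C\lambda^3\delta^{-K}$. Differentiating \eqref{newu}, we find
$$\|u'\|_{C^1}\leq C\lambda^3\delta^{-2K}\leq C\delta^{-3b-8K-3}=C\delta^{1-4b}\leq\delta^{-4b}.$$

Finally, \eqref{molest} and \eqref{newu} imply
$$\big|u'-u-v\big(U(\ve,\theta)-1\big)\big|\leq C\delta .$$
As $|U-1|\leq C\ve\leq C\delta^{1/2}$, this gives the upper bound for $\|u'-u\|_\infty$. For the lower bound, fix $t\in J$ and choose $x$ with $\theta(x,t)\in2\pi\mathbb{Z}$. At this point $\chi=1$, and Lemma \ref{l31} gives $U-1\geq c_1\ve\geq C^{-1}\delta^{1/2}$. All the estimates in \eqref{out} follow.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

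We first bound the coefficients in \eqref{diff}.

\begin{lem}\label{l41}
Let \textup{(H1)} hold, and let $u,\ut\in\wt(\Omega)$ satisfy $|u|,|\ut|\leq M$. Then the functions $V$ and $W$ in \eqref{diff} satisfy
$$\|V\|_{\wt}+\|W\|_{\wt}\leq C(f,g,M)\big(1+\|u_{xxx}\|_\infty+\|\ut_{xxx}\|_\infty\big).$$
\end{lem}
\begin{proof}
For $w=u_\tau$ we have
$$\partial_x^3f'(w)=f''(w)w_{xxx}+3f'''(w)w_xw_{xx}+f''''(w)w_x^3.$$
The Landau--Kolmogorov inequalities state that $\|\partial_x^jw\|_\infty\leq C\|w\|_\infty^{1-j/3}\|w_{xxx}\|_\infty^{j/3}$ for $j=1,2$. They bound each term above, and also the lower derivatives of $f'(w)$, by $C(1+\|w_{xxx}\|_\infty)$. The same holds with $g$ in place of $f$. Integrate over $\tau\in[0,1]$.
\end{proof}

Now let (H1) and (H2) hold, and put $\psi=u-\ut$. Equation \eqref{diff} holds in the sense of distributions, and $V$, $W$ are bounded. Thus
$$\psi\in L^\infty(0,T;L^2),\qquad\partial_t\psi\in L^\infty(0,T;H^{-3}).$$
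We use the standard lemma of Lions and Magenes \cite{LM}. It says that if $\mathcal{V}\subset\mathcal{H}\subset\mathcal{V}'$ is a Hilbert triple, $\psi\in L^2(0,T;\mathcal{V})$ and $\partial_t\psi\in L^2(0,T;\mathcal{V}')$, then $\psi\in C([0,T];\mathcal{H})$, and $\|\psi\|_{\mathcal{H}}^2$ is absolutely continuous with derivative $2\langle\partial_t\psi,\psi\rangle$. For the triple $L^2\subset\hm\subset H^{-3}$ this gives, for almost every $t$,
$$
\frac12\frac{d}{dt}\|\psi\|_{\hm}^2=\io V\psi\,\partial_x^3\jb{D}^{-3}\psi\,dx+\io W\psi\,\partial_x\jb{D}^{-3}\psi\,dx .
$$
Corollary \ref{c21} and Lemma \ref{l41} then yield
$$
\left|\frac{d}{dt}\|\psi\|^2_{\hm}\right|\leq C\big(1+\|u_{xxx}\|_\infty+\|\ut_{xxx}\|_\infty\big)\|\psi\|_{\hm}^2 .
$$
Gronwall's inequality, applied in both time directions, gives (C1), and (C2) follows. This proves Theorem \ref{thm1}. \qed

\medskip

The same estimate shows that a smooth solution, when it exists, can be computed from its initial value. Let $\Omega$ be a circle, and let $P_N$ be the orthogonal projection onto the frequencies $|\xi|\leq N$. The Fourier--Galerkin approximation $u_N=P_Nu_N$ is defined by
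\begin{equation}\label{gal}
\partial_tu_N+P_N\big(g(u_N)_x+f(u_N)_{xxx}\big)=0,\qquad u_N(0)=P_Nu_0 .
\end{equation}
The passage from linear stability to nonlinear convergence below is in the spirit of Strang \cite{S}.

\begin{cor}\label{c41}
Let $f,g\in C^\infty(\R)$, and let $u\in L^\infty(0,T;H^k(\Omega))$ solve \eqref{eq}--\eqref{ic}, where $k\geq7$. Then for all large $N$ the solution of \eqref{gal} exists on $[0,T]$, and
$$\sup_{0\leq t\leq T}\|u_N-u\|_{\hm}\leq CN^{\frac32-k},\qquad\sup_{0\leq t\leq T}\|u_N-u\|_{\wt}\leq CN^{\frac{13}2-k}.$$
\end{cor}
\begin{proof}
Put $v=P_Nu$ and $\psi=u_N-v$, and form $V$ and $W$ from $u_N$ and $v$ as in \eqref{diff}. Then $\psi(0)=0$ and
$$
\partial_t\psi+P_N\big((W\psi)_x+(V\psi)_{xxx}\big)=E:=P_N\big((g(u)-g(v))_x+(f(u)-f(v))_{xxx}\big).
$$
The functions $u$ and $v$ are bounded in $H^k$, and $H^{3/2}$ is an algebra. Therefore
$$\|E\|_{\hm}\leq C\|u-v\|_{H^{3/2}}\leq CN^{\frac32-k}.$$
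Take the $\hm$ inner product of the equation with $\psi=P_N\psi$. As long as $\|\psi\|_{\wt}\leq1$, Corollary \ref{c21} and Lemma \ref{l41} give
$$\frac{d}{dt}\|\psi\|_{\hm}^2\leq C\|\psi\|^2_{\hm}+CN^{3-2k}.$$
Hence $\|\psi\|_{\hm}\leq CN^{\frac32-k}$ during this time. By the Cauchy--Schwarz inequality for the Fourier coefficients,
$$\|\psi\|_{\wt}\leq CN^5\|\psi\|_{\hm}\leq CN^{\frac{13}2-k}.$$
The right side is less than $\frac12$ for large $N$. By continuity, $u_N$ exists and these bounds hold on all of $[0,T]$. The difference $u-v$ obeys the same bounds.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Again put $\psi=u-\ut$ and $u_\tau=\ut+\tau\psi$. Substitute $u_\tau$ into the spatial part of \eqref{gen}, differentiate with respect to $\tau$, and integrate over $[0,1]$. The coefficients of $\psi_{xxx}$ and $\psi_{xx}$ in the result are, respectively,
$$V=\int_0^1a(u_\tau)d\tau\qquad\mbox{and}\qquad\sigma\int_0^1a'(u_\tau)\partial_xu_\tau\,d\tau=\sigma V_x .$$
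Thus $\partial_t\psi+\mathcal{A}\psi=0$, where $\mathcal{A}$ is the operator of Lemma \ref{l22} with
\begin{eqnarray*}
W&=&\int_0^1\Big(\sigma a'(u_\tau)\partial_x^2u_\tau+(\partial_2h)(u_\tau,\partial_xu_\tau)\Big)d\tau,\\
Q&=&\int_0^1\Big(a'(u_\tau)\partial_x^3u_\tau+\sigma a''(u_\tau)\partial_xu_\tau\,\partial_x^2u_\tau+(\partial_1h)(u_\tau,\partial_xu_\tau)\Big)d\tau .
\end{eqnarray*}
By (H4) and the usual product and composition estimates, the functions
$$V-a(0),\qquad W-\partial_2h(0,0),\qquad Q-\partial_1h(0,0)$$
are bounded in $H^k$, $H^{k-2}$ and $H^{k-3}$, respectively, uniformly in $t$. Since $k\geq|s|+4$, it follows that
$$|V|_{|s|+3}+|W|_{|s|+1}+|Q|_{|s|}\leq C.$$
It also follows that $\partial_t\psi\in L^\infty(0,T;H^{k-3})$, so $\psi$ is Lipschitz continuous with values in $H^s$. Lemma \ref{l22} now gives
$$\left|\frac{d}{dt}\|\psi\|_{H^s}^2\right|=2|(\mathcal{A}\psi,\psi)_{H^s}|\leq C\|\psi\|_{H^s}^2$$
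for almost every $t$. Theorem \ref{thm2} follows from Gronwall's inequality. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Let $b$, $C_*$ and $\delta_*$ be as in Lemma \ref{l32}, and set
$$\alpha=\frac1{16b+2}.$$
Fix a nonempty compact interval $J_0\subset I$. For $\delta_0\in(0,\delta_*]$ with $\delta_0<1$, put $\delta_q=\delta_0^{b^q}$. Take $\delta_0$ so small that
\begin{equation}\label{small}
\|\ub\|_{C^1}\leq\delta_0^{-4},\qquad C_*\sum_{q\geq0}\delta_q^{1/2}\leq c_0,\qquad2\sum_{q\geq0}\delta_q<\operatorname{dist}(J_0,\partial I).
\end{equation}
The triple $(0,0,0)$ is an approximate solution supported in $J_0$, and its associated function is $u^{(0)}=\ub$. Starting from it, we apply Lemma \ref{l32} successively with $\delta=\delta_0,\delta_1,\dots$. At each step, the first condition in \eqref{ind} and the condition on the support follow from \eqref{out} and \eqref{small}. The other two conditions in \eqref{ind} follow from \eqref{out}, because $\delta_q^b=\delta_{q+1}$.

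We obtain smooth functions $u^{(q)}\geq c_0$, equal to $\ub$ for $t\notin I$, and errors $R^{(q)}$ such that
$$
\|u^{(q+1)}-u^{(q)}\|_\infty\leq C_*\delta_q^{1/2},\qquad\|u^{(q+1)}-u^{(q)}\|_{C^1}\leq2\delta_q^{-4b},\qquad\|R^{(q)}\|_\infty\leq\delta_q .
$$
Interpolating between the first two bounds gives
$$\|u^{(q+1)}-u^{(q)}\|_{C^\alpha}\leq C\delta_q^{\frac{1-\alpha}2-4b\alpha}=C\delta_q^{1/4}.$$
Therefore $u^{(q)}$ converges in $C^\alpha(\overline{\Omega_T})$ to a function $u\geq c_0$ that satisfies (C4). Passing to the limit in \eqref{ap3} shows that $u$ is a weak solution of \eqref{eq}.

It remains to check (C3). Using also the lower bound in \eqref{out} at the first step, we have
$$
\|u-\ub\|_{C^\alpha}\leq C\sum_{q\geq0}\delta_q^{1/4},\qquad\|u-\ub\|_\infty\geq C_*^{-1}\delta_0^{1/2}-C_*\sum_{q\geq1}\delta_q^{1/2}.
$$
For sufficiently small $\delta_0$, the first right-hand side is less than $\eta$. The second is then positive, because $\sum_{q\geq1}\delta_q^{1/2}=O(\delta_0^{b/2})$ and $b>1$. This proves (C3), and with it Theorem \ref{thm3}. \qed

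\end{document}
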